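# Soliton solutions and model parameters of nonlinear wave models without boundary data: sharp error bounds via a mass-inflow constrained neural network method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang et al. proposed, on numerical evidence, that conservation laws can replace the boundary data of a physics-informed neural network. We examine this claim for the nonlinear Schrödinger, Korteweg-de Vries and modified Korteweg-de Vries equations. Local conservation laws never suffice: their loss has exact zeros with arbitrarily large error. One integral constraint, on the net inflow of mass into the computational window, does suffice. With it, the squared $L^2$ error is at most a constant times the sum of the loss and the squared tail of the solution. The constant is independent of the network and of the window length, and the powers in the bound are optimal. The method extends to rogue waves, and it recovers the dispersion and nonlinearity coefficients from two snapshots. All results are analytical.

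## 1. Introduction

Solitons arise in optics, water waves and plasmas. Their standard models are the nonlinear Schrödinger equation (NLSE), the Korteweg-de Vries (KdV) equation and the modified KdV (mKdV) equation, which are integrable and have infinitely many conservation laws [1-3]. These models are posed on the whole line, but a computation takes place in a bounded window, at whose ends the solution is unknown.

The physics-informed neural network (PINN) of Raissi et al. [4] fits a network to the equation, the initial data and the boundary data. Lin and Chen added conserved integrals in a second training stage [5], Baez et al. enforced them by projection [6], and Obieke and Oguadimma penalized two invariants of the KdV equation [7]. Fang et al. went further [8]. Their conservation-law constrained neural network (CLCNN) discards the boundary data and penalizes pointwise residuals of conservation laws. From experiments on the three models, they concluded that these laws can take over the role of the boundary conditions.

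The existing error theory does not cover this situation. Bai et al. estimated the PINN error for KdV-type equations with prescribed boundary data, and their constants involve maximum norms of derivatives of the trained network [9]. Alejo et al. for the NLSE [10] and Freire et al. for generalized KdV equations [11] worked on the whole line, under bounds on dispersive norms of the network. Lee showed how integral constraints improve stability constants for elliptic and parabolic problems with given boundary conditions [12]. Georgiou et al. completed missing boundary traces from prescribed ones [13], and Dong and Zhang enforced a Dirichlet condition for elliptic problems through an interior penalty [14].

This paper makes three contributions.

(I) No collection of local conservation laws can replace the boundary data (Theorem 1).

(II) One constraint on the inflow of mass can (Theorem 2). To our knowledge, this is the first error bound for these models on a bounded window that uses no boundary data. Unlike the bounds in [9-11], it also involves no norm of the network. It holds for every smooth localized solution, and a variant holds for rogue waves (Theorem 3).

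(III) With the same constraint, two snapshots determine both model parameters with Lipschitz stability (Theorem 4).

Comparing a smooth solution with a rough one that obeys an energy inequality is the weak-strong method of Dafermos [15]. For the NLSE and the mKdV equation it leaves a cubic term that the mass does not control. We estimate this term through the Lax pair at zero spectral parameter, which for the NLSE is Hasimoto's moving frame [16]. Related uses of Lax-pair variables appear in [17,18], and integration by parts in time is the basic step of the normal form method [19]. The effect behind (I), that waves can be sent in through the boundary, is familiar from control theory [20].

## 2. Mass-inflow constrained neural network method

We consider $Q_t=N(Q)$, where

$$N(Q)=iQ_{xx}+2i|Q|^2Q,\qquad -Q_{xxx}-6QQ_x,\qquad -Q_{xxx}-6Q^2Q_x \tag{1}$$

for the NLSE, KdV and mKdV equations respectively. Functions are real in the last two cases. The window is $I=(-L,L)$ with $L\ge2$, the domain is $D=[-L,L]\times[0,T]$, and $\|\cdot\|$ is the norm of $L^2(I)$. Throughout, $Q$ is a smooth solution on $D$. The prediction $v$ is any smooth function on $D$, for example a network with sine or tanh activation. We set

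$$f=v_t-N(v),\qquad MSE_0=\|v(0)-Q(0)\|^2,\qquad MSE_h=\int_0^T\|f\|^2dt. \tag{2}$$

We call $\|v\|^2$ the mass. Up to a constant factor, the local residual of its conservation law is $2\,\mathrm{Re}(\bar vf)$. This is the "energy" residual of the NLSE and the "momentum" residual of the mKdV equation in [8]. We use instead the part of the change of mass that the residual does not explain:

$$\Phi(t)=\frac{d}{dt}\|v\|^2-2\,\mathrm{Re}\int_I\bar vf\,dx=2\,\mathrm{Re}\int_I\bar vN(v)\,dx,\qquad \delta(v)=\max_{0\le t\le T}\int_0^t\Phi\,ds\ \ge0. \tag{3}$$

Integration by parts gives $\Phi=\mathcal J|_{x=-L}-\mathcal J|_{x=L}$, where for the three models

$$\mathcal J=2\,\mathrm{Im}(\bar vv_x),\qquad 2vv_{xx}-v_x^2+4v^3,\qquad 2vv_{xx}-v_x^2+3v^4. \tag{4}$$

Thus $\delta$ is the largest net mass that has entered the window. By (3) it can be evaluated at interior points, and it uses no values of $Q$. The proposed loss is

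$$loss=MSE_0+MSE_h+\delta. \tag{5}$$

### 2.1. Failure of local conservation laws

**Theorem 1.** For any $t_*\in(0,T]$, $\mu>0$ and $\varepsilon>0$, there is a smooth exact solution $v$ on $D$ with $v(0)=Q(0)$ and

$$\|v(t_*)-Q(t_*)\|\ge\mu-\varepsilon,\qquad \delta(v)\le\delta(Q)+\mu^2+\varepsilon. \tag{6}$$

*Proof.* Extend $Q$ to a smooth function $\tilde Q$ that vanishes for $|x|\ge L+1$ and has mass at most $\varepsilon/2$ outside $I$ at every time. Take a real $\phi\in C_c^\infty(-1,1)$ with $\int\phi^2=\mu^2$. For large $k$, define a packet $p(x,s)$ and an arrival time $s_k$ by

$$\begin{aligned}p&=\phi(x+L+2-2ks)\,e^{i(kx-k^2s)},& s_k&=\tfrac{L+2}{2k}&&\text{(NLSE)},\\ p&=\sqrt2\,\phi(x-L-2+3k^2s)\cos(kx+k^3s),& s_k&=\tfrac{L+2}{3k^2}&&\text{(KdV, mKdV)}.\end{aligned}$$

The packet is supported in $|x|>L+1$ at $s=0$ and in $(-1,1)$ at $s=s_k$. Its mass tends to $\mu^2$ as $k\to\infty$, uniformly in $s$.

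Put $t_k=t_*-s_k$, and let $u(x,s)$ solve the equation on the line with data $\tilde Q(t_k)+p(0)$. For smooth compactly supported data, the solution is global, lies in every Sobolev space, and conserves mass and energy [21]. The energy is $\int|u_x|^2$ minus a multiple of $\int|u|^4$ or $\int u^3$, and initially it is $O(k^2)$. Since $\|u\|_\infty^2\le\|u\|_{L^2(\mathbb R)}\|u_x\|_{L^2(\mathbb R)}$, we obtain $\|u_x\|_{L^2(\mathbb R)}=O(k)$ and $\|u\|_\infty=O(k^{1/2})$.

Define $v(t)=Q(t)$ for $t\le t_k$ and $v(t)=u(t-t_k)$ for $t\ge t_k$. The two pieces agree on $[-L,L]$ at time $t_k$. By the equation, so do all their derivatives, and $v$ is a smooth solution on $D$. For $t\ge t_k$, mass conservation gives $\|v(t)\|^2\le\|Q(t_k)\|^2+\varepsilon/2+\mu^2+o(1)$. Since $\int_0^t\Phi=\|v(t)\|^2-\|v(0)\|^2$ for exact solutions, the second inequality in (6) follows.

Let $\mathcal A$ be the linear part of $N$, which is skew-adjoint on the line. Then

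$$\frac{d}{ds}\mathrm{Re}\int_{\mathbb R}\bar pu=\mathrm{Re}\int_{\mathbb R}\overline{(p_s-\mathcal Ap)}\,u+\mathrm{Re}\int_{\mathbb R}\bar p\,(N(u)-\mathcal Au).$$

For the NLSE, $p_s-\mathcal Ap=O(1)$ in $L^2$, and the last integral is $O(k^{1/2})$. For the other two models, $p_s-\mathcal Ap=O(k)$ in $L^2$, and the last integral equals $3\int p_xu^2$ or $2\int p_xu^3$, which is $O(k^{3/2})$. In each case the total change over $[0,s_k]$ is $O(k^{-1/2})$. Hence $\mathrm{Re}\int\bar p(s_k)v(t_*)\to\mu^2$, whereas $\int\bar p(s_k)Q(t_*)\to0$ by the Riemann-Lebesgue lemma. The Cauchy-Schwarz inequality gives the first inequality in (6). ∎

A local conservation law is an identity satisfied by every solution. So $v$ makes the CLCNN loss vanish for every choice of laws, weights and sampling points. Networks with one hidden layer and a smooth nonpolynomial activation are dense in $C^r(D)$ for every $r$ [22]. There are therefore networks with arbitrarily small CLCNN loss and arbitrarily large error. This does not contradict the accurate runs reported in [8], but it shows that a small loss cannot be what guarantees them.

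### 2.2. Error bound

Let $K$ be an upper bound for $\|Q(t)\|$ and for $|\partial_x^jQ|$, $0\le j\le4$, on $D$. Define the tail

$$\tau=\max\{|\partial_x^jQ(x,t)|:\ 0\le j\le2,\ L-1\le|x|\le L,\ 0\le t\le T\}. \tag{7}$$

**Theorem 2.** For each model there is a constant $C$, depending only on $K$ and $T$, such that every smooth $v$ satisfies

$$\max_{0\le t\le T}\|v(t)-Q(t)\|^2\le C\,(loss+\tau^2). \tag{8}$$

*Convergence.* By (4), $Q$ itself has $loss\le C\tau^2$. By density, for each $\varepsilon>0$ some network has $loss\le C\tau^2+\varepsilon$, and every such network has error $O(\tau+\sqrt\varepsilon)$. For multi-solitons and mKdV breathers on a fixed time interval, $K$ is independent of $L$ and $\tau$ decays exponentially in $L$.

*Optimality.* The solutions in Theorem 1 have $MSE_0=MSE_h=0$ and squared error at least $\delta(v)-\delta(Q)$, up to an arbitrarily small amount. So the power of $\delta$ cannot be raised. For $MSE_0$ and $MSE_h$, take $Q=0$ and $v=\varepsilon\phi$ or $v=\varepsilon t\phi$, with $\phi\in C_c^\infty(I)$ and $\varepsilon\to0$.

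For the tail, let $Q$ be the solution on the line with data $\varepsilon\phi$, where $0\ne\phi\in C_c^\infty(L,L+1)$ is real. Then $v=0$ has zero loss. By the local theory in $H^5$ [21] and Duhamel's formula, $\tau=O(\varepsilon)$ and $Q(T)=\varepsilon e^{T\mathcal A}\phi+O(\varepsilon^2)$ in $L^2$. The nonzero function $e^{T\mathcal A}\phi$ is analytic, because it is the convolution of $\phi$ with the Schrödinger or Airy kernel. Hence the error is at least $c\tau$, with $c>0$ independent of small $\varepsilon$.

*Plain mass penalties.* Let $\delta_0=\max_t(\|v(t)\|^2-\|v(0)\|^2)$. By (3), $\delta\le\delta_0+2\max_t\|v\|\int_0^T\|f\|dt$. If $MSE_0+MSE_h+\delta_0\le1$, the squared error is therefore at most $C(MSE_0+MSE_h^{1/2}+\delta_0+\tau^2)$. Thus penalties or projections on the mass, of the type used in [5-7], also allow the boundary data to be dropped.

### 2.3. Reduction to one inequality

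Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ for $|x|\le L-1$ and $0$ for $|x|\ge L-\frac14$. We take $|\chi'|\le2$, with higher derivatives bounded independently of $L$. Put

$$P=\chi Q,\qquad g=P_t-N(P),\qquad w=v-P,\qquad n(t)=\|w(t)\|,\qquad h(t)=\|f-g\|.$$

The function $g=\chi N(Q)-N(\chi Q)$ vanishes for $|x|\le L-1$ and contains at most two derivatives of $Q$. Hence

$$\|g\|\le C\tau,\qquad\|P-Q\|\le\sqrt2\,\tau. \tag{9}$$

The difference $w$ satisfies

$$w_t=N(w)+F,\qquad F=N(P+w)-N(P)-N(w)+f-g. \tag{10}$$

Near $x=\pm L$ we have $w=v$, so $w$ and $v$ have the same flux (4) there. This is why no boundary data are needed:

$$\frac{d}{dt}n^2=\Phi+2\,\mathrm{Re}\int_I\bar wF\,dx. \tag{11}$$

In Sections 3-5 we prove, for each model and some $A=A(K)\ge1$, that whenever $n\le1$ on $[0,t]$,

$$n(t)^2\le n(0)^2+\delta+A\big(n(t)^3+n(0)^3\big)+A\int_0^t(n^2+nh)\,ds. \tag{12}$$

**Lemma 1.** Assume (12), and put $E=n(0)^2+\delta+(\int_0^Th\,dt)^2$ and $C_*=6A^2e^{4AT}$. If $C_*E<1/(4A^2)$, then $n(t)^2\le C_*E$ on $[0,T]$.

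*Proof.* Let $m(t)=\max_{[0,t]}n$, so that $m(0)<1/(2A)$. As long as $m(t)\le1/(2A)$, the cubic terms in (12) can be absorbed, and

$$m(t)^2\le3n(0)^2+2\delta+2A\int_0^tm^2ds+2A\,m(t)\int_0^Th\,ds.$$

The last term is at most $\frac12m(t)^2+2A^2(\int_0^Th)^2$. Hence $m(t)^2\le6A^2E+4A\int_0^tm^2$, and Gronwall's inequality gives $m(t)^2\le C_*E<1/(4A^2)$. By continuity, $m$ never reaches $1/(2A)$. ∎

We also use the following form of Gronwall's inequality, for nonnegative $y,y_0,h,\gamma$:

$$y(t)^2\le y_0^2+2\int_0^t(\gamma y^2+yh)\,ds\ \text{ for all }t\quad\Longrightarrow\quad y(t)\le e^{\gamma t}\Big(y_0+\int_0^th\,ds\Big). \tag{13}$$

*Proof of Theorem 2, given (12).* By (9), $E\le C(loss+\tau^2)$. If $C_*E<1/(4A^2)$, then (8) follows from Lemma 1 and (9). Otherwise $loss+\tau^2\ge c(K,T)>0$. In that case (3) and (13) give $\|v(t)\|\le\|v(0)\|+\sqrt\delta+\int_0^T\|f\|$. So $\|v-Q\|\le2K+C\sqrt{loss}$, and (8) holds again. ∎

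## 3. Error of predicted solutions of NLSE

### 3.1. The cubic term

Let $|F|_*$ be the largest value of $\int_J|F|dx$ over intervals $J\subset I$ of length $2$. Note that $|F|_*\le\sqrt2\|F\|$ and $|F|_*\le\|F\|_{L^1(I)}$. Write

$$R(t;F)=n(t)^3+n(0)^3+\int_0^t\big(n^3+n^2|F|_*\big)\,ds.$$

A *test function of size* $\Psi$ is a smooth $\psi$ on $D$ that vanishes near $x=\pm L$ and for which $\psi,\psi_x,\psi_{xx},\psi_{xxx},\psi_t,\psi_{xt}$ are bounded by $\Psi$. By the equation, $P$ is a test function of size $C(K)$.

The integral $\int|w|^3dx$ is not bounded by any function of $n$. The next lemma shows that, after integration in time, the cubic term nevertheless behaves like $n^3$.

**Lemma 2.** Let $w$ be smooth with $w_t=iw_{xx}+2i|w|^2w+F$ on $D$. There is an absolute constant $C$ such that, for every test function $\psi$ of size $\Psi$,

$$\Big|\int_0^t\!\!\int_I\psi\,|w|^2w\,dx\,ds\Big|\le C\Psi R(t;F). \tag{14}$$

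*Proof.* Suppose first that $\psi$ is supported inside an interval $J\subset I$ of length $2$. Put $n_J=\|w\|_{L^2(J)}$ and $\ell=\int_J|w|dx\le\sqrt2\,n_J$. The Lax matrices at zero spectral parameter are

$$U=\begin{pmatrix}0&w\\-\bar w&0\end{pmatrix},\qquad V=i\begin{pmatrix}|w|^2&w_x\\\bar w_x&-|w|^2\end{pmatrix}.$$

Direct multiplication gives

$$U_t-V_x+UV-VU=\mathcal F:=\begin{pmatrix}0&F\\-\bar F&0\end{pmatrix}.$$

For $x,y\in J$, let $M(x,y)$ solve $M_x=U(x)M$ with $M(y,y)$ the identity; the time variable is suppressed. Then $M_y=-MU(y)$ and $M\in SU(2)$. Denote the first row of $M$ by $(a,b)$, so that $|a|^2+|b|^2=1$ and

$$a_x=-w(x)\bar b,\qquad b_x=w(x)\bar a,\qquad a_y=\bar w(y)b. \tag{15}$$

With $\theta=\int_y^xw\,dz$, successive integrations of (15) give

$$|b|\le\ell,\qquad|a-1|\le\ell^2,\qquad|\theta-b|\le\ell^3. \tag{16}$$

The matrix $W=M_t-V(x)M+MV(y)$ vanishes at $x=y$ and satisfies $W_x=UW+\mathcal FM$. Hence $W=\int_y^xM(x,z)\mathcal F(z)M(z,y)\,dz$. If $(a_1,b_1)$ and $(a_2,b_2)$ are the first rows of $M(x,z)$ and $M(z,y)$, then $W_{12}=\int_y^x(a_1\bar a_2F-b_1b_2\bar F)\,dz$. By (16),

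$$\Big|W_{12}-\int_y^xF\,dz\Big|\le3\ell^2|F|_*. \tag{17}$$

The definition of $W_{12}$ and the equation for $w$ give, respectively,

$$\begin{aligned}b_t&=i\bar a\,w_x(x)-ia\,w_x(y)+i\big(|w(x)|^2+|w(y)|^2\big)b+W_{12},\\ \theta_t&=iw_x(x)-iw_x(y)+2i\int_y^x|w|^2w\,dz+\int_y^xF\,dz.\end{aligned}$$

By (15),

$$\begin{aligned}(\bar a-1)w_x(x)&=\partial_x[(\bar a-1)w(x)]+|w(x)|^2b,\\ (a-1)w_x(y)&=\partial_y[(a-1)w(y)]-|w(y)|^2b.\end{aligned}$$

Subtracting $b_t$ from $\theta_t$ therefore yields

$$\begin{aligned}2i\int_y^x|w|^2w\,dz={}&(\theta-b)_t+i\,\partial_x[(\bar a-1)w(x)]-i\,\partial_y[(a-1)w(y)]\\&+2i\big(|w(x)|^2+|w(y)|^2\big)b+W_{12}-\int_y^xF\,dz.\end{aligned} \tag{18}$$

Let $\rho\in C_c^\infty(J)$ be a translate of a fixed function with integral $1$. Multiply (18) by $-\psi_x(x,s)\rho(y)$ and integrate over $J\times J\times(0,t)$. The left side becomes $2i\iint\psi|w|^2w$. In the first three terms on the right, move the derivative onto $\psi_x\rho$. Only the time integration produces end-point terms. By (16) and (17), the right side is at most

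$$C\Psi\Big(\ell(t)^3+\ell(0)^3+\int_0^t\big(\ell^3+\ell n_J^2+\ell^2|F|_*\big)ds\Big).$$

This proves (14) with $n_J$ in place of $n$.

For general $\psi$, take $\eta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\eta(x-j)=1$. Apply the first case to $\eta(x-j)\psi$ on an interval $J_j\subset I$ of length $2$ that contains $(j-1,j+1)\cap I$. Each point lies in at most six of these intervals. So $\sum_jn_{J_j}^2\le6n^2$ and $\sum_jn_{J_j}^3\le6n^3$, and summation gives (14). ∎

### 3.2. Soliton solutions

For the NLSE, the function $F$ in (10) is

$$F=2i\big(2P|w|^2+\bar Pw^2+2|P|^2w+P^2\bar w\big)+f-g.$$

Hence $|F|_*\le C(n+n^2+h)$, and (11) becomes

$$\frac{d}{dt}n^2=\Phi+4\,\mathrm{Im}\int_I\bar P|w|^2w-4\,\mathrm{Im}\int_IP^2\bar w^2+2\,\mathrm{Re}\int_I\bar w(f-g). \tag{19}$$

Integrate in time. The first term contributes at most $\delta$, and the last two at most $C\int_0^t(n^2+nh)$. For the second, apply Lemma 2 with $\psi=\bar P$ and note that $n^3+n^2|F|_*\le C(n^2+nh)$ when $n\le1$. This proves (12), and hence Theorem 2, for the NLSE.

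### 3.3. Rogue wave solution

A rogue wave approaches a plane wave $B=\beta e^{2i\beta^2t}$ rather than zero. For the Peregrine solution [23],

$$Q=B\Big(1-\frac{4+16i\beta^2(t-t_0)}{1+4\beta^2x^2+16\beta^4(t-t_0)^2}\Big).$$

Define $\tau_B$ by (7) with $Q-B$ in place of $Q$. For the Peregrine solution, $\tau_B=O(L^{-2})$. With $u=v-B$, replace $\Phi$ by

$$\Phi_B=2\,\mathrm{Re}\int_I\bar uN(u)\,dx+4\,\mathrm{Im}\int_I(1-\chi)\bar B|u|^2u\,dx,$$

and let $\delta_B$ and $loss_B$ be the resulting quantities in (3) and (5). They use only the initial data and the background. The exact solution has $loss_B\le C\tau_B^2$.

**Theorem 3.** Let $Q$ be a smooth solution of the NLSE on $D$, and let $K$ bound $|\beta|$ and $|\partial_x^jQ|$ for $0\le j\le4$. There are $c,C>0$, depending only on $K$ and $T$, such that $loss_B+\tau_B^2\le c$ implies

$$\max_{0\le t\le T}\|v(t)-Q(t)\|^2\le C\,(loss_B+\tau_B^2).$$

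*Proof.* Take $P=\chi Q+(1-\chi)B$. Since $B$ solves the NLSE, (9) holds with $\tau_B$. Near $x=\pm L$ we have $w=u$, so (19) holds with $2\,\mathrm{Re}\int\bar uN(u)$ in place of $\Phi$.

Split the cubic term according to the two parts of $P$. Lemma 2 applies to the part containing $\chi\bar Q$. On the support of $1-\chi$ we have $|w-u|\le\tau_B$, and so $\big||w|^2w-|u|^2u\big|\le6\tau_B(|w|^2+\tau_B^2)$. The other part therefore equals the second term of $\Phi_B$, up to an error $C(n^2+\tau_B^2)$. Thus (12) holds with $\delta_B+CT\tau_B^2$ in place of $\delta$, and Lemma 1 completes the proof. ∎

## 4. Error of predicted solutions of KdV equation

Here $F=-6(Pw)_x+f-g$. Since $P$ vanishes near $x=\pm L$, (11) becomes

$$\frac{d}{dt}n^2=\Phi-6\int_IP_xw^2+2\int_Iw(f-g).$$

No cubic term appears, and (12) follows at once. Moreover, (13) gives the explicit bound

$$\|v(t)-Q(t)\|\le e^{\gamma t}\Big(\sqrt{n(0)^2+\delta}+\int_0^th\,ds\Big)+\sqrt2\,\tau,\qquad\gamma=3\max_D|P_x|.$$

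As an example, take the soliton $Q=\frac12\mathrm{sech}^2\frac{x-t}2$ with $L=20$ and $T=5$, as in [8]. It satisfies $|Q_x|,|Q_{xx}|\le Q\le2e^{-|x-t|}$, so $\tau\le2e^{-14}$. Also $\max|P_x|=1/(3\sqrt3)$, so $e^{\gamma T}=e^{5/\sqrt3}<18$. Every network therefore satisfies

$$\|v(t)-Q(t)\|\le18\Big(\sqrt{MSE_0}+\sqrt\delta+\sqrt{5\,MSE_h}\Big)+C\tau.$$

## 5. Error of predicted solutions of mKdV equation

### 5.1. The cubic term

At zero spectral parameter, the transfer matrix of the mKdV equation is a rotation through the angle $\int_y^xw$. The analogue of (18) is therefore a scalar identity.

**Lemma 3.** Let $w$ be real and smooth with $w_t=-w_{xxx}-6w^2w_x+F_0+\partial_xF_1$ on $D$. There is an absolute constant $C$ such that, for every test function $\psi$ of size $\Psi$,

$$\Big|\int_0^t\!\!\int_I\psi_x\,w^3\,dx\,ds\Big|\le C\Psi R\big(t;|F_0|+|F_1|\big).$$

*Proof.* As in Lemma 2, it suffices to treat $\psi$ supported inside an interval $J$ of length $2$ and to prove the bound with $n_J$. Keep the notation $\theta,\ell,\rho$. The equation gives

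$$\theta_t=-(w_{xx}+2w^3)(x)+(w_{xx}+2w^3)(y)+S,\qquad S=F_1(x)-F_1(y)+\int_y^xF_0\,dz.$$

Let $G(\theta)=\theta-\frac12\sin2\theta$. Then $G'''+4G'=4$ and

$$|G|\le\tfrac23\ell^3,\qquad|G'|\le2\ell^2,\qquad|G''|\le4\ell. \tag{20}$$

Since $\theta_x=w(x)$, we have at the point $x$

$$\partial_x^2(G'w)=G'w_{xx}+3G''ww_x+G'''w^3,\qquad\partial_x(G''w^2)=2G''ww_x+G'''w^3.$$

Eliminating $G''ww_x$ and using $G'''+4G'=4$, we obtain

$$G'\,(w_{xx}+2w^3)=\partial_x^2(G'w)-\tfrac32\partial_x(G''w^2)+2w^3.$$

Since $\theta_y=-w(y)$, the same identity holds at the point $y$, with $\partial_y$ in place of $\partial_x$ and $+\frac32$ in place of $-\frac32$. Multiplying the equation for $\theta_t$ by $G'$ now gives

$$\begin{aligned}2w(x)^3-2w(y)^3={}&-\partial_tG-\partial_x^2[G'w(x)]+\tfrac32\partial_x[G''w(x)^2]\\&+\partial_y^2[G'w(y)]+\tfrac32\partial_y[G''w(y)^2]+G'S.\end{aligned}$$

Multiply by $\psi_x(x,s)\rho(y)$ and integrate over $J\times J\times(0,t)$. Because $\int_J\psi_xdx=0$, the left side becomes $2\iint\psi_xw^3$. Move all derivatives on the right onto $\psi_x\rho$. By (20), the result is at most

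$$C\Psi\Big(\ell(t)^3+\ell(0)^3+\int_0^t\big(\ell^3+\ell n_J^2+\ell^2(|F_0|_*+|F_1|_*)\big)ds\Big).$$

Since $\ell\le\sqrt2\,n_J$, the lemma follows. ∎

### 5.2. Soliton solutions

For the mKdV equation, $F=F_0+\partial_xF_1$ with $F_0=f-g$ and $F_1=-6Pw^2-6P^2w$. Hence $|F_0|_*+|F_1|_*\le C(n+n^2+h)$. After integration by parts, (11) becomes

$$\frac{d}{dt}n^2=\Phi-4\int_IP_xw^3-12\int_IPP_xw^2+2\int_Iw(f-g).$$

Integrate in time and apply Lemma 3 with $\psi=P$. As in Section 3.2, this gives (12). The proof of Theorem 2 is complete.

## 6. Error of predicted model parameters

We now consider $Q_t=N_\lambda(Q)=\lambda_1N_1(Q)+\lambda_2N_2(Q)$, where

$$(N_1,N_2)=(iQ_{xx},\ i|Q|^2Q),\qquad(-Q_{xxx},\ -QQ_x),\qquad(-Q_{xxx},\ -Q^2Q_x).$$

The pair $\lambda$ of dispersion and nonlinearity coefficients lies in a known compact set $\Lambda\subset(0,\infty)^2$. Let $Q$ be a nonzero solution on $\mathbb R\times[0,1]$ with true coefficients $\lambda^*\in\Lambda$. We assume that $Q$ and its derivatives decay rapidly in $x$, uniformly in $t$.

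The data are only the snapshots $Q(0)$ and $Q(T)$ on $I$. Such two-snapshot problems were studied numerically in [4]. We form $f$ and $\Phi$ with $N_\lambda$ and set

$$loss_\lambda=MSE_0+\|v(T)-Q(T)\|^2+MSE_h+\delta.$$

The true pair $(Q,\lambda^*)$ has $loss_{\lambda^*}\le C\tau^2$.

**Theorem 4.** There are positive constants $L_0,T_0,\varepsilon_0,C$, depending only on $Q$ and $\Lambda$, with the following property. If $L\ge L_0$, $T\le T_0$, $\lambda\in\Lambda$ and $\varepsilon:=(loss_\lambda+\tau^2)^{1/2}\le\varepsilon_0$, then

$$T\,|\lambda-\lambda^*|+\max_{0\le t\le T}\|v(t)-Q(t)\|\le C\varepsilon.$$

*Proof. Step 1: test functions.* By mass conservation, $q=Q(0)$ is nonzero. We claim that $N_1(q)$ and $N_2(q)$ are linearly independent over $\mathbb R$. Suppose that $\alpha_1N_1(q)+\alpha_2N_2(q)=0$.

For the NLSE, multiplying by $\bar q_x$ and integrating from $-\infty$ gives $\alpha_1|q_x|^2+\frac12\alpha_2|q|^4=0$. Multiplying instead by $\bar q$ and integrating over the line gives $\alpha_1\int|q_x|^2=\alpha_2\int|q|^4$. Together these force $\alpha_2=0$.

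For the KdV and mKdV equations, two integrations give $\frac12\alpha_1q_x^2+\frac{\alpha_2}{r(r+1)}q^{r+1}=0$, with $r=2$ and $r=3$ respectively. Evaluating at a maximum of $|q|$ gives $\alpha_2=0$. In all cases $\alpha_1=0$ follows.

Hence there are $\psi_1,\psi_2\in C_c^\infty(\mathbb R)$ such that $\mathrm{Re}\int\bar\psi_jN_l(q)$ equals $1$ for $j=l$ and $0$ otherwise. Choose $L_0\ge2$ so that both are supported in $|x|<L_0-1$.

*Step 2: the solution error.* Put $d=|\lambda-\lambda^*|$, $P=\chi Q$ and $g=P_t-N_\lambda(P)$. Then $\|g\|\le C(\tau+d)$, and so $\int_0^Th\le C(\varepsilon+Td)$.

Rescaling time and amplitude turns $N_\lambda$ into the form (1), with factors bounded above and below on $\Lambda$. The proofs of (12) used only (10) and the fact that $P$ is a test function of bounded size. So (12) and Lemmas 2 and 3 hold uniformly in $\lambda$. Since $d$ is bounded on $\Lambda$, Lemma 1 applies when $T_0$ and $\varepsilon_0$ are small, and gives

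$$m:=\max_{[0,T]}n\le C(\varepsilon+Td)\le1. \tag{21}$$

*Step 3: the parameter error.* On the support of $\psi_j$ we have $w=v-Q$, and

$$w_t=f+\big[N_\lambda(Q)-N_{\lambda^*}(Q)\big]+\big[N_\lambda(Q+w)-N_\lambda(Q)\big].$$

Multiply by $\bar\psi_j$, take real parts, and integrate over $D$. The left side and the term $f$ are $O(\varepsilon)$. The first bracket gives $T(\lambda_j-\lambda_j^*)+O(T^2d)$.

In the second bracket, move all derivatives onto $\psi_j$. The terms that are linear or quadratic in $w$ are then $O(Tm)$. The cubic term is absent for the KdV equation. For the other two models, Lemma 2 or Lemma 3 bounds it by

$$C\Big(n(0)^3+n(T)^3+Tm+m\int_0^Th\,dt\Big)\le C(\varepsilon+Tm),$$

where we used $n(0),n(T)\le C\varepsilon$, $m\le1$ and the boundedness of $d$. Altogether, by (21),

$$Td\le C(\varepsilon+Tm+T^2d)\le C(\varepsilon+T^2d).$$

For small $T_0$ the last term is absorbed, so $Td\le C\varepsilon$. The bound on $v-Q$ follows from (21) and (9). ∎

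## 7. Conclusion

For the NLSE, KdV and mKdV equations, whether a conservation law can replace boundary data depends on how it is imposed. Imposed pointwise, as in the CLCNN method, conservation laws leave the error unbounded. Imposed as a limit on the net inflow, the mass law alone bounds the $L^2$ error of every network, with optimal powers of the loss and of the tail. It also gives stable recovery of both model parameters from two nearby snapshots.

The results have limits. The solution must be close to zero, or to a known plane wave, near the ends of the window. The constants grow exponentially with $T$. The losses are exact integrals, so a sampled loss carries an additional quadrature error. We have not shown that a particular optimizer reaches a small loss, and we report no numerical comparison with earlier methods.
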